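# Dispersive stabilization of the Cahn–Hilliard inverse cascade and its reversal by a finite radius of deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of periodic jets in the Cahn–Hilliard equation for the Kolmogorov flow, with $\beta$ effect, friction $r$ and deformation radius $1/S$. We prove a stability criterion that is uniform in the number of jets and holds for all large wavelengths $\Lambda$ up to a fixed fraction of the Rhines and frictional scales. For $S=0$ it gives the critical $\beta$ in closed form with an exponentially small relative error. For $S>0$, Rossby waves stabilize the jets only if $S\Lambda$ is below a critical number, which lies between $4(21/2)^{1/4}\simeq7.20$ and $7.78$ depending on the number of jets. Beyond it they are destabilizing, contrary to the existing theory, and the critical friction is of order $\beta^2/S^4$ instead of exponentially small in $\Lambda$.

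## 1. Introduction

On a rotating planet, the transfer of energy towards large scales ends in a system of jets, whose spacing is usually estimated by the dimensional argument of Rhines [1]. The slightly supercritical Kolmogorov flow allows this argument to be tested. Its large-scale dynamics obeys a one-dimensional Cahn–Hilliard equation [2,3], and its inverse cascade consists of annihilations of kinks and antikinks [4].

Frisch, Legras and Villone [5] found that the $\beta$ effect can stop this cascade, and the critical $\beta$ was calculated in [6]. Manfroi and Young [7] studied the arrest by friction. The most complete theory is that of Legras and Villone [8], who obtained thresholds $r_c\sim e^{-\Lambda}/\Lambda$ and $\beta_c\sim e^{-\Lambda/2}/\Lambda^{5/2}$. Their expansions are formal, and their formula for $\beta_c$ misses their numerical values by a factor of about two or more at moderate $\Lambda$. They also concluded that a finite deformation radius weakens the dispersive stabilization but preserves its exponential law.

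With friction alone, the equation is also a model of diblock copolymers. Its energy minimizers were analysed by Ren and Wei [9], and its band of stable wavelengths was computed by Benilov, Lee and Sedakov [10]. A related exponential threshold occurs in the Brusselator [11]. These works do not include dispersion, which destroys the Lyapunov functional. We know of no proof of the dispersive threshold.

Here we treat $\beta$, $r$ and $S$ together, with bounds on all remainders. As in [4,12], a perturbation is split into kink displacements and a damped remainder, and the latter is eliminated by a Schur complement. We impose the splitting at the centres of the kinks. The deformation of the basic wave then enters mainly through one number, which translation invariance determines. This proves and sharpens the thresholds of [8] for $S=0$, and shows that the conclusion of [8] for finite radius is incorrect.

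Section 2 introduces the equation and the estimates on kinks. Section 3 constructs the travelling waves. Section 4 derives the criterion and its consequences, which are the main results. Section 5 compares them with published numerical values, and Section 6 concludes. Explicit sums and integrals are in the appendices. Mean advection is not considered.

## 2. The complete Cahn–Hilliard equation

### 2.1 Basic equation

Without mean advection, the amplitude equation of [8] is
$$\partial_t(1-S^2\partial_x^{-2})v=\lambda\partial_x^2\big(2s^2(v^3/\Gamma^2-v)-\partial_x^2v\big)-\beta\partial_x^{-1}v-rv ,$$
with $s=1/\sqrt3$, $\Gamma=\sqrt{3/2}$, $\lambda=3/\sqrt2$ and $r\ge0$. The solution is periodic with zero mean. We measure $v,x,t,\beta,r,S$ in the units $\Gamma,\ 1/s,\ 1/(\lambda s^4),\ \lambda s^5,\ \lambda s^4,\ s$, and set
$$G=-\partial_x^{-2},\qquad M=G+S^2G^2,\qquad W(u)=\tfrac12(1-u^2)^2 .$$
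The equation becomes
$$M\partial_tu-\partial_x^2u+W'(u)+\beta G\partial_x^{-1}u+rGu=\text{const}.\tag{1}$$

We consider $N$ kink–antikink pairs in a domain of length $N\Lambda$. We write $\Lambda=4h$, so that adjacent kinks are $\ell=2h$ apart. With $\nu=\pi^2/12$ and $\zeta_n=\zeta(n)$, define
$$q=S^2h^2,\qquad \rho_0=\frac{h^3/3-\nu h+\zeta_3/2}{h-1},\qquad b_0=\frac{\beta}{1+S^2\rho_0},$$
$$\delta=|b_0|h^3+rh^2,\qquad \varepsilon=\delta^{1/2}+e^{-h}.$$
Our only assumption is
$$h\ge h_0,\qquad \delta\le\delta_0,\tag{2}$$
where $h_0$ is a large and $\delta_0$ a small absolute constant. Unless stated otherwise, $C$ and the constants implied by $O$, $\lesssim$ and $\asymp$ are independent of $h,N,S,\beta,r$ and of the mode considered.

### 2.2 Kinks and antikinks

Let $y=\tanh x$ and $\psi=\operatorname{sech}^2x$. The operator $-\partial_x^2+4-6\psi$, obtained by linearizing about a kink, annihilates $\psi$ and
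$$\chi=\tfrac38(x\psi+y)+\tfrac18\sinh2x .$$
On $I=(0,\ell)$, put $\bar x=\min(x,\ell-x)$, $V_*=4-6\psi(\bar x)$ and $H_*=-\partial_x^2+V_*$, with Dirichlet conditions.

The solution of $-f''+V_*f=0$ with $f(0)=0$, $f'(0)=1$ equals $\chi$ on $[0,h]$. On $[h,\ell]$ it equals $f(\ell)\psi(\ell-x)+O(1)\chi(\ell-x)$, and by symmetry
$$f(\ell)=2\chi(h)\chi'(h)=\tfrac1{64}e^{4h}\big(1+O(e^{-2h})\big).$$
The Green function $f(x_<)f(\ell-x_>)/f(\ell)$ is therefore $O(e^{-2|x-x'|})$. Since $\chi>0$ on $(0,h]$ and $\chi'(h)>0$, the operator $H_*$ is positive. Its inverse is bounded, so it is uniformly coercive on $H^1_0(I)$.

Now let $H=-\partial_x^2+V$ with $\|V-V_*\|_\infty\lesssim\varepsilon^2$, and let $H_D$ be its Dirichlet realization. Coercivity persists, and a Neumann series bounds the Green function by $Ce^{-|x-x'|}$. Let $p_0,p_1$ solve $Hp=0$ with boundary values $(1,0)$ and $(0,1)$. The same series gives
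$$\|p_0-\psi\|_1+\|p_1-\psi(\ell-\cdot)\|_1\lesssim\varepsilon^2.\tag{3}$$

The coupling between adjacent kinks is the Wronskian $\tau=p_1'(0)=-p_0'(\ell)$, which equals $1/f(\ell)$ when $V=V_*$. The variation of $\ln\tau$ with respect to $V(x)$ is $-p_0p_1/\tau$. This is minus the diagonal of the Green function, which is bounded. Hence
$$\tau=64\,e^{-4h+O(h\varepsilon^2)}\lesssim e^{-3h}.\tag{4}$$

### 2.3 Nonlocal terms

A Bloch function, $w(x+\ell)=e^{i\theta}w(x)$, contains the wavenumbers $k=(\theta+2\pi j)/\ell$. For $0<\theta\le\pi$ the two lowest are $\kappa=\theta/\ell$ and $\kappa'=(\theta-2\pi)/\ell$. Scalar products and norms of functions are taken over $I$.

A multiplier $A$ with symbol $A(k)$ has kernel $k_A(x)=\ell^{-1}\sum_kA(k)e^{ikx}$. We use the norm $\|A\|=\ell\sup_{|x|<\ell}|k_A|$. It bounds $A$ on every $L^p(I)$, and
$$\|Aw\|_\infty\le\|A\|\,\|w\|_1/\ell .\tag{5}$$
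For a nonnegative symbol, $\|A\|=\sum A(k)$. The symbol $k^{-n}$ with the mode $\kappa$ removed has norm $O(h^n)$, uniformly in $\theta$. For $n=1$ this follows from the boundedness of the sawtooth series.

## 3. Travelling waves under the action of $\beta$ and friction

We seek $u=U(x-ct)$ with $U(x+\ell)=-U(x)$ and $U(0)=0$. Define
$$\rho=\frac{\|\partial_x^{-1}U\|_2^2}{\|U\|_2^2},\qquad b=\frac{\beta}{1+S^2\rho},\qquad c=-b\rho .$$
Then (1) reads
$$-U''+W'(U)+A_0U=0,\qquad A_0=ibJ+rG,\qquad J(k)=\frac\rho k-\frac1{k^3}.\tag{6}$$

We first solve (6) on $I$ with Dirichlet conditions, near $U_*=\tanh x\,\tanh(\ell-x)$. This function has the following properties:

- $-U_*''+W'(U_*)=O(e^{-4h})$ and $W''(U_*)=V_*+O(e^{-2h})$.
- Its value of $\rho$ is $\rho_0(1+O(e^{-2h}))$. Indeed, up to exponentially small terms, $\int_0^hy^2=h-1$ and $\int_0^h(\ln(2\cosh x)-h)^2=h^3/3-\nu h+\zeta_3/2$.

Near $U_*$, both $\ln\rho$ and $\ln(1+S^2\rho)$ are uniformly Lipschitz in the sup norm. Thus $A_0$ has norm and Lipschitz constant $O(\delta)$. Inverting $H_*$ turns (6) into a contraction on a ball of radius $C\varepsilon^2$, and we obtain a locally unique solution with
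$$\|U-U_*\|_\infty\lesssim\varepsilon^2,\qquad \rho=\rho_0(1+O(\varepsilon^2)),\qquad b=b_0(1+O(\varepsilon^2)).\tag{7}$$

It remains to match the slopes. Multiplying (6) by $U'$ gives
$$\tfrac12\big(U'(\ell)^2-U'(0)^2\big)=\langle A_0U,U'\rangle=b\big(\rho\|U\|_2^2-\|\partial_x^{-1}U\|_2^2\big)=0 .$$
By (6) and (7), $U'(0)$ is close to $1$ and $U'(\ell)$ to $-1$. Hence $U'(\ell)=-U'(0)$, and the antiperiodic extension of $U$ is a smooth travelling wave.

## 4. Stability

### 4.1 Formulation of the problem

A perturbation $e^{\sigma t}w(x-ct)$ satisfies
$$(H+A)w=0,\qquad H=-\partial_x^2+W''(U),\qquad A=A_0+\sigma M.\tag{8}$$
The potential has period $\ell$, so the problem splits into Bloch modes. Up to complex conjugation these are
$$\theta=\pi(1-m/N),\qquad 0\le m\le N .$$
We put $\xi=\cot(\theta/2)=\tan(\pi m/2N)$ and $T=\xi^2$. For $m=N$, $w$ has zero mean and (8) holds up to a constant.

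We call the wave *stable* if all eigenvalues have $\operatorname{Re}\sigma<0$, apart from a simple zero due to translation. Equation (1) is semilinear parabolic. Stability in this sense therefore implies exponential convergence of nearby solutions to a translate of the wave, and an eigenvalue with $\operatorname{Re}\sigma>0$ implies nonlinear instability [13, Ch. 5; 14, Thm. 2.1].

Write $w=w(0)\phi+w_\perp$, with $\phi=p_0+e^{i\theta}p_1$ and $w_\perp\in H_0^1(I)$. The two parts are orthogonal for the quadratic form $\mathcal H$ of $H$, and
$$\mathcal H[\phi]=\mu=d-2\tau\cos\theta,\qquad d=p_1'(\ell)-p_0'(0).$$
When $\|A\|$ is small, $H_D+A$ is invertible and $w_\perp$ can be eliminated. The eigenvalues, with their multiplicities, are then the zeros of
$$F(\sigma,\theta)=\mu+\langle A\phi,\phi\rangle-\langle A(H_D+A)^{-1}A\phi,\phi\rangle.\tag{9}$$

The unknown number $d$ does not depend on $\theta$. It is fixed by the translation mode $U'$, which gives $F(0,\pi)=0$. By (5), $d+2\tau=O(\delta/h)$. With (4) we obtain, for all $\theta$,
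$$|\mu|\lesssim\varepsilon^2/h.\tag{10}$$

### 4.2 Exclusion of fast modes

The Rossby term is singular as $\theta\to0$, so $\|A\|$ need not be small when $N$ is large. We show that it is small for every eigenvalue with $\operatorname{Re}\sigma\ge0$.

The real part of (8), tested against $w$, is
$$\mu|w(0)|^2+\mathcal H[w_\perp]+r\langle Gw,w\rangle+\operatorname{Re}\sigma\,\langle Mw,w\rangle=0.$$
Coercivity forces $w(0)\ne0$, and we take $w(0)=1$. Then (10) gives $\|w_\perp\|_{H^1}\lesssim\varepsilon h^{-1/2}$, so $\|w_\perp\|_1\lesssim\varepsilon$.

By (3), $\hat w(k)=\int_Iwe^{-ikx}dx$ is close to $\int_{\mathbb R}\psi=2$ for the Bloch wavenumbers $|k|\le2\pi/\ell$. For $m=N$ this contradicts the zero mean, so that mode is always stable.

For the other modes, we test (8) against $e^{ikx}$ with $k=\kappa,\kappa'$:
$$A(k)\hat w(k)=-\mu-\mathcal H[w_\perp,e^{ikx}]=O(\varepsilon).$$
Since $A_0(\kappa')=O(\delta)$, it follows that $|\sigma|M(\kappa')\lesssim\varepsilon$. Moreover, $M(k)\le M(\kappa')\kappa'^2/k^2$ for all $k\neq\kappa$. Summing over these $k$ and adding the mode $\kappa$, we find
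$$\operatorname{Re}\sigma\ge0\quad\Longrightarrow\quad\|A\|\lesssim\varepsilon.\tag{11}$$

### 4.3 The slow eigenvalue

Let $\mathcal M=\langle M\phi,\phi\rangle$. It satisfies $\mathcal M\asymp M(\kappa)/h\asymp\|M\|/h$. We remove the first-order frequency by setting
$$\omega=-\langle J\phi,\phi\rangle/\mathcal M,\qquad B=J+\omega M,\qquad \sigma=ib\omega+\sigma'.$$
Then $\operatorname{Re}\sigma=\operatorname{Re}\sigma'$, $\langle B\phi,\phi\rangle=0$ and $A=ibB+rG+\sigma'M$.

The operator $B$ is unchanged if $J$ is replaced by $J-J(\kappa)M/M(\kappa)$, whose symbol vanishes at $\kappa$. Therefore
$$\|B\|\lesssim h^3+|J(\kappa)|\frac{M(\kappa')}{M(\kappa)}\lesssim h^3\Theta,\qquad \Theta=1+\frac{\xi}{1+qT}.$$

Put $\alpha=\|bB\|+\|rG\|$, where $\|rG\|=rh^2(1+T)$. Suppose that $\operatorname{Re}\sigma\ge0$ for some eigenvalue. The Hermitian part of $A$ is the sum of the two nonnegative multipliers $rG$ and $\operatorname{Re}\sigma\,M$, so both are $O(\varepsilon)$ by (11). Pairing the skew part with $\phi$ bounds $\operatorname{Im}\sigma'M$, and hence $bB$. Thus $\alpha+\|\sigma'M\|\lesssim\varepsilon$, and it suffices to study modes with $\alpha\lesssim\varepsilon$.

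For these modes, (5) and (9) give
$$F=\mu+\sigma'\mathcal M+r\langle G\phi,\phi\rangle+b^2Q+F_1,\qquad Q=\langle BH_D^{-1}B\phi,\phi\rangle,\tag{12}$$
$$h|F_1|\lesssim(\alpha+\|\sigma'M\|)\big(\|bB\|^2+\|rG\|+\|\sigma'M\|\big).$$
By Rouché's theorem, $F$ has exactly one zero in the disc where $\|\sigma'M\|$ is less than a small absolute constant. For $m=0$ this zero is $\sigma=0$. So that mode contributes only the simple translation eigenvalue.

At $\theta=\pi$, (12) improves (10) to $h|\mu|\lesssim h\tau+rh^2+b^2h^6$. At the zero of $F$ we therefore have $\|\sigma'M\|\lesssim h(\tau+E)$ and $F_1=O(\varepsilon(\tau+E))$, where
$$E=h(1+T)r+b_0^2h^5\Theta^2+e^{-4h}.$$

We also have $|\tau-64e^{-4h}|\lesssim\varepsilon E$. If $\delta\le e^{-h}$, this follows from (4), because $h\varepsilon\lesssim1$. Otherwise both terms are $O(e^{-3h})$, and $e^{-3h}\le e^{-h}\delta^2\lesssim he^{-h}E\lesssim\varepsilon E$.

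Next we replace $\phi,H_D,\rho,b$ by
$$\phi_*=\sum_je^{ij\theta}\psi(x-j\ell),\qquad H_*,\qquad\rho_0,\qquad b_0 .$$
By (3) and (7) this costs $O(\varepsilon^2E)$. Let $Q_*$ be the resulting value of $Q$, and define $K_h$ by
$$Q_*(\theta)-Q_*(\pi)=h^5K_h\,\frac{T}{1+T}.\tag{13}$$
Appendix A gives $\langle G\phi_*,\phi_*\rangle=2h(1+T)-2$ up to exponentially small terms. Subtracting $F(0,\pi)=0$ from (12) eliminates $d$ and leaves
$$-\sigma'\mathcal M=\frac{T}{1+T}\Phi+R,\qquad R=O(\varepsilon E),$$
where
$$\Phi=2h(1+T)\,r+b_0^2h^5K_h-256\,e^{-4h}.\tag{14}$$

For small $m/N$ we need an additional factor $T$ in the remainder. The calculation from (12) onwards holds for complex $\theta$ in the disc $|\theta-\pi|\le\frac12$, with $\bar\phi$ read as $p_0+e^{-i\theta}p_1$. Indeed, $|T|<0.07$ there, so $\alpha\lesssim\delta$, and $|\mathcal M|\asymp\|M\|/h$ by (A.1) and (A.2).

The remainder $R$ is analytic in this disc and vanishes at $\pi$. For real $\theta$, $R(2\pi-\theta)=\overline{R(\theta)}$. Thus $\operatorname{Re}R$ extends to the analytic function $\frac12(R(\theta)+R(2\pi-\theta))$, which has a double zero at $\pi$. The Schwarz lemma gives $\operatorname{Re}R=O(\varepsilon ET)$. Outside the disc $T\gtrsim1$. Hence, uniformly in $\theta$,
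$$\operatorname{Re}\sigma=-\frac{T}{(1+T)\mathcal M}\big(\Phi+O(\varepsilon E)\big).\tag{15}$$

Appendix A shows that $K_h=K+O(\Theta^2/h)$, with
$$K=\frac{P}{315\,(3+q+3qT)^2},\qquad P=21(4+9T)-42qT-q^2(8+3T-3T^2).\tag{16}$$
For $q\le3$ we have $P\ge12+36T+3q^2T^2$, so $K\asymp\Theta^2$. For $q\ge3$, both $K$ and $\Theta$ are bounded. In all cases $K_h\ge\Theta^2/C-C$.

Consequently $\Phi<0$ implies $\|rG\|+\|bB\|^2\lesssim\delta^2+he^{-4h}$. Then $\alpha\lesssim\varepsilon$, and (15) applies. We have proved the following.

**Stability criterion.** *Assume (2). The modes $m=0$ and $m=N$ are stable. A mode $0<m<N$ is stable if $\Phi>C\varepsilon E$. If $\Phi<-C\varepsilon E$, it has exactly one unstable eigenvalue, whose real part is (15).*

### 4.4 Stability with infinite radius of deformation

For $S=0$, $K_h$ can be evaluated to all algebraic orders in $1/h$. Let
$$L_2=\ln(2\cosh x),\qquad L_3=\int_0^xL_2,\qquad X=L_2-1,\qquad Y=\tfrac12(x^2-\nu).$$
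By (A.3), on $|x|\le h$ and up to exponentially small terms,
$$B\phi_*=-\omega X+\xi Y+i\big(\rho_0y+L_3+(\eta-h)x\big),$$
$$\omega=\xi\,\frac{h^2(1+T)-\rho_0-\nu}{h(1+T)-1},\qquad\eta=\omega\xi-hT.\tag{17}$$
The value of $\omega$ expresses orthogonality to $\psi$.

For $g\in\{x,y,L_3,X,Y\}$, let $w_g$ be a solution of $(-\partial_x^2+4-6\psi)w_g=g$ with polynomial growth and the parity of $g$. For $f,g$ of equal parity, let $[f,g]$ be the polynomial in $h$ to which $\int_0^h(w_fg+w_gf)\,dx$ is exponentially close.

Form the combination of the $w_g$ corresponding to $B\phi_*$, and subtract a multiple of $\psi$ so that it vanishes at $0$. Near $x=\pm h$ it equals $(\frac14+\frac1{16}\partial_x^2)B\phi_*$ up to exponentially small terms, so it satisfies the Bloch conditions to that accuracy. By the bound on the Green function, it is exponentially close to $H_*^{-1}B\phi_*$. The multiple of $\psi$ does not contribute to $Q_*$, and the even and odd parts decouple. Thus
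$$h^5K_h\frac{T}{1+T}=\omega^2[X,X]-2\omega\xi[X,Y]+T[Y,Y]+2\eta\big(\rho_0[y,x]+[x,L_3]\big)+\eta(\eta-2h)[x,x].\tag{18}$$

The coefficients $\xi,\omega,\eta$ are $O(h\Theta)$, so the neglected terms are $O(h^Ce^{-2h}\Theta^2)$. The Schwarz lemma again supplies the factor $T/(1+T)$, and these terms are absorbed in the error of (15). Appendix B gives
$$\begin{aligned}
[x,x]&=\tfrac{h^3}6+\tfrac{3\zeta_3}8+\tfrac{5\nu}8-\tfrac1{32},\\
[y,x]&=\tfrac{h^2}4+\tfrac\nu4+\tfrac1{16},\\
[x,L_3]&=\tfrac{h^4}{16}+\tfrac{4\nu+1}{32}h^2+\tfrac{59\zeta_4}{128}+\tfrac{15\zeta_3}{32}-\tfrac{3\nu}{32},\\
[X,X]&=\tfrac{h^3}6-\tfrac{h^2}2+\tfrac h2-\tfrac{\zeta_3}8+\tfrac\nu8+\tfrac3{32},\\
[X,Y]&=\tfrac{h^4}{16}-\tfrac{h^3}{12}+\tfrac{1-4\nu}{32}h^2+\tfrac{4\nu-1}{16}h+\tfrac{33\zeta_4}{128}+\tfrac{\nu-1}{32},\\
[Y,Y]&=\tfrac{h^5}{40}+\tfrac{1-4\nu}{48}h^3+\tfrac{\nu(2\nu-1)}{16}h+\tfrac{3\nu\zeta_3}8-\tfrac{3\zeta_5}{16}+\tfrac{5\zeta_4}{16}-\tfrac\nu{32}+\tfrac1{128}.
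\end{aligned}\tag{19}$$

According to (18), $(1+T-1/h)^2K_h$ is a cubic polynomial in $T$. By (16), its coefficients tend to those of $(1+T)^2(4+9T)/135$. Hence $\partial_TK_h\to1/15$ uniformly in $T\geq0$, and $m=1$ is the most dangerous mode. With $T_1=\tan^2(\pi/2N)$, define
$$r_c=\frac{128\,e^{-4h}}{h(1+T_1)},\qquad \beta_c=\frac{16\,e^{-2h}}{\sqrt{h^5K_h(T_1)}},\qquad \mathcal R=\frac r{r_c}+\frac{\beta^2}{\beta_c^2},\tag{20}$$
where $K_h$ is given by (18).

Since $K_h\asymp\Theta^2$, we have $E\asymp\Phi+512e^{-4h}$. If $\mathcal R\ge2$, the criterion gives stability of every mode. If $\mathcal R\le2$, then $\delta\lesssim h^{1/2}e^{-2h}$ and $\varepsilon\lesssim e^{-h/2}$. This yields the first main result.

**Threshold for $S=0$.** *Assume (2) and $N\ge2$. The wave is stable if $\mathcal R>1+Ce^{-h/2}$ and unstable if $\mathcal R<1-Ce^{-h/2}$.*

The value $r_c$ is that of [8]. Replacing $K_h$ by its limit $(4+9T_1)/135$ gives the $\beta_c$ of [6,8].

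The result also holds far above threshold. For $r=0$ and $\beta\to0$, all wavelengths in the range
$$(2+o(1))\ln(1/|\beta|)\le\Lambda\le4(\delta_0/|\beta|)^{1/3}$$
are stable, for any $N$. The logarithmic scale is thus the lower edge of a stable band that reaches a fixed fraction of the Rhines scale $|\beta|^{-1/3}$.

### 4.5 Stability with finite radius of deformation

The sign of the dispersive term is that of
$$P=3q^2T^2+(189-42q-3q^2)T+84-8q^2 .$$
For $q\le\sqrt{21/2}$, no coefficient is negative and $P>0$ for all $T>0$. For larger $q$, $P$ has exactly one positive root in $T$ and is negative below it. Therefore $P$ is positive for all modes if and only if it is positive for $m=1$.

Since $T_1\le1$, (16) shows that $P(T_1)$ decreases with $q$. It vanishes at
$$q_N=\frac{\sqrt{441T_1^2+21(4+9T_1)(8+3T_1-3T_1^2)}-21T_1}{8+3T_1-3T_1^2}.\tag{21}$$
The corresponding value of $S\Lambda=4\sqrt{q_N}$ is $7.78$ for $N=2$ and $7.36$ for $N=3$. It tends to $4(21/2)^{1/4}\simeq7.20$ as $N\to\infty$. The product $S\Lambda$ is the same in the original units.

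Fix a margin $\Delta>0$. If $q\le q_N-\Delta$, then $K\asymp\Theta^2$ for all $T\ge T_1$. This was shown above for $q\le3$. For $q\geq3$ it follows by compactness, since $K\to1/945$ as $T\to\infty$.

If $q\ge q_N+\Delta$, then $K(T_1)$ is negative and bounded away from zero, because its limit as $q\to\infty$ is also negative. These bounds depend only on $\Delta$. The criterion now gives the second main result.

**Reversal of the $\beta$ effect.** *Let $r=0$ and $N\ge2$, and assume (2) with $h_0,\delta_0$ depending on $\Delta$.*

*(i) If $q\le q_N-\Delta$, the wave is unstable for $|\beta|$ below, and stable for $|\beta|$ above,*
$$\beta_c=\frac{16\,(1+q/3)\,e^{-2h}}{\sqrt{h^5\min_{0<m<N}K}}\,\big(1+O_\Delta(1/h)\big).$$

*(ii) If $q\ge q_N+\Delta$, the wave is unstable for every $\beta$ allowed by (2).*

The regime studied in Section 4.3 of [8] is $S$ fixed and $h\to\infty$, which falls under (ii). The exponentially small threshold proposed there satisfies (2), so it does not mark a transition to stability.

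The discrepancy can be traced to the inertia of the free surface. The frequency given in [8] is the one obtained by writing $\sigma G$ instead of $\sigma M$ in (8). The correct frequency is smaller by the factor $3/(3+q+3qT)$.

In this regime we can be more explicit. Let $h\to\infty$ with $\beta h\to0$ and $\beta^2e^{4h}\to\infty$. Then $b_0^2h^5\simeq9\beta^2h/S^4$, and
$$K\to-\frac{8+3T-3T^2}{315(1+3T)^2}$$
uniformly in $T$. For $r=0$, (15) gives the growth rate of the mode $m=1$:
$$\operatorname{Re}\sigma\simeq\frac{3\beta^2}{70\,S^6h^2}\,\frac{T_1(8+3T_1-3T_1^2)}{(1+T_1)^2(1+3T_1)^3}.\tag{22}$$
This rate is algebraic in the wavelength and is due entirely to dispersion.

Friction must now overcome this instability. The function $(8+3T-3T^2)/((1+T)(1+3T)^2)$ decreases as long as it is positive, so $m=1$ again decides. From (14),
$$r_c\simeq\frac{\beta^2}{70\,S^4}\,\frac{8+3T_1-3T_1^2}{(1+T_1)(1+3T_1)^2}.\tag{23}$$
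This equals $\beta^2/(280S^4)$ for $N=2$ and tends to $4\beta^2/(35S^4)$ for large $N$. It is independent of the jet separation.

## 5. Comparison with published numerical results

Table 1 of [8] lists critical values from a direct numerical stability analysis with $S=0$. Its parameter $n$ corresponds to $h=\pi n/(2\sqrt2N)$. The last column below is obtained by substituting this $h$ in (17)–(20) and multiplying by the unit $\lambda s^5$. No new simulation is involved.

| $n$ | $N$ | $\beta_c$, formula of [8] | $\beta_c$, numerical value of [8] | $\beta_c$, Eq. (20) |
|---|---|---|---|---|
| 7 | 2 | $1.06\times10^{-4}$ | $2.0523\times10^{-4}$ | $2.052\times10^{-4}$ |
| 20 | 5 | $4.23\times10^{-5}$ | $7.782\times10^{-5}$ | $7.782\times10^{-5}$ |
| 20 | 6 | $3.13\times10^{-4}$ | $6.858\times10^{-4}$ | $6.859\times10^{-4}$ |

The factor of two is removed, and the agreement is within one unit of the fourth digit although $h$ is only about 4. The simulations of [8] were restricted to $S=0$, so they could not reveal the reversal.

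## 6. Summary and conclusion

The stability of a long kink train is governed by the three terms of (14): friction, dispersion and the attraction between kinks. The dispersive term is a difference. A displacement of the kinks distorts the plateaus, which costs energy, and the cost for a uniform translation must be subtracted.

With infinite radius of deformation this difference is always positive. The threshold is then $r/r_c+\beta^2/\beta_c^2=1$, with exponential accuracy. With finite radius the difference changes sign when the wavelength exceeds between seven and eight deformation radii. For longer waves, weak dispersion promotes the cascade, and the exponential laws are replaced by (22) and (23).

We have not estimated $h_0$ and $\delta_0$, and we do not claim that the upper limit in (2) is a stability boundary. Mean advection, strong dispersion and the basins of attraction of the stable waves are outside the present analysis.

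## Appendix A. Green functions and the limit of large separation

Differentiating the partial fraction expansion of the cotangent gives $\sum_kk^{-n}=h^nP_n(\xi)$. Here $P_1=\xi$ (as a principal value) and $P_{n+1}=(1+T)P_n'/n$.

Let the symbol of $A$ be a polynomial of degree at most four in $1/k$. Its kernel is then a cubic polynomial on $I$, so $k_A'=O(\|A\|/h^2)$ there. Convolution with $\psi$ gives
$$A\phi_*=2k_A+O\!\Big(\frac{\|A\|}h\big(h^{-1}+e^{-\bar x}\big)\Big),\qquad \langle A\phi_*,\phi_*\rangle=\frac2h\sum_kA(k)+O\!\Big(\frac{\|A\|}{h^2}\Big).\tag{A.1}$$

Apply $H_*$ to $k_B/2$ and correct the boundary values with $p_0,p_1$. The bound on the Green function shows that $H_*^{-1}B\phi_*=k_B/2$, with an error of the same form as in (A.1). Parseval's identity yields
$$Q_*=\frac1{2h}\sum_kB(k)^2+O(h^4\Theta^2).$$
With the same error we may take $\rho_0=h^2/3$ and determine $\omega$ from $\sum B(k)=0$. For small $\theta$ this uses the representation of $B$ with the mode $\kappa$ removed, as in Section 4.3.

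Scaling out $h$, we have $J=1/(3k)-1/k^3$ and $M=1/k^2+q/k^4$. The required sums are
$$\begin{aligned}
\sum J&=-\tfrac13\xi(2+3T),\qquad \sum M=\tfrac13(1+T)(3+q+3qT),\\
\sum J^2&=(1+T)\big(\tfrac1{45}+\tfrac T3+T^2\big),\\
\sum JM&=-\xi(1+T)\Big(\tfrac{1+3T}3+q\,\tfrac{7+45T+45T^2}{45}\Big),\\
\sum M^2&=(1+T)\Big(\tfrac{1+3T}3+2q\,\tfrac{2+15T+15T^2}{15}+q^2\,\tfrac{17+231T+525T^2+315T^3}{315}\Big).
\end{aligned}\tag{A.2}$$
They give
$$\omega=\frac{\xi(2+3T)}{(1+T)(3+q+3qT)},\qquad \sum(J+\omega M)^2=\frac1{45}+\frac{2KT}{1+T},$$
with $K$ as in (16). All these estimates hold in the disc $|\theta-\pi|\le\frac12$. The error in (13) is even about $\pi$ and vanishes there, so the Schwarz lemma gives $K_h=K+O(\Theta^2/h)$.

Finally, we convolve the kernels of $\partial_x^{-n}$ with $\psi$ exactly, using $\int_{\mathbb R}\psi=2$ and $\int_{\mathbb R}x^2\psi=2\nu$. For $|x|\le h$, up to exponentially small terms,
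$$\begin{aligned}
\partial_x^{-1}\phi_*&=y-i\xi,\\
\partial_x^{-2}\phi_*&=L_2-h(1+T)-i\xi x,\\
\partial_x^{-3}\phi_*&=L_3+ih^2\xi(1+T)-h(1+T)x-\tfrac i2\xi(x^2+\nu).
\end{aligned}\tag{A.3}$$
Since $\int_{\mathbb R}\psi L_2=2$, this gives $\langle G\phi_*,\phi_*\rangle=2h(1+T)-2$. With $J=i\rho_0\partial_x^{-1}+i\partial_x^{-3}$, it also gives (17).

## Appendix B. Calculation of the coefficients (19)

As $x\to+\infty$,
$$y\simeq1,\qquad L_2\simeq x,\qquad L_3\simeq\tfrac12(x^2+\nu),\qquad w_g\simeq g/4+g''/16 .$$
These asymptotes give all the nonconstant terms of (19). For the constants we use Green's identity,
$$[f,g]=2\int_0^hw_fg\,dx+(w_fw_g'-w_gw_f')(h).\tag{B.1}$$
Below, $\int$ denotes the constant term of the polynomial asymptote of $\int_0^h$.

Let $Z_g$ be the primitive of $-\psi g$ that vanishes at $+\infty$, and let $z_g=Z_g/\psi$. Then
$$Z_x=L_2-xy,\qquad Z_X=x-yL_2,\qquad Z_Y=xL_2-L_3-yY.$$
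Variation of constants gives $w_y=(y+x\psi)/4$ and, for $f=x,X,Y$,
$$w_f=\tfrac38(yZ_f+\psi a_f)+\tfrac18Z_f\sinh2x+c_f .\tag{B.2}$$
With $L_4'=L_3$, the coefficients are
$$a_x=L_3,\qquad a_X=\tfrac12x^2-L_2,\qquad a_Y=xL_3-2L_4,$$
$$c_x=\frac{2x-x\psi-y}{16},\qquad c_X=\frac{2X-1}{16},\qquad c_Y=\frac{4Y-2\psi Y-2xy+1}{32}.$$

We integrate by parts, using $y=L_2'$, $\psi g=-Z_g'$ and, for any function $F$,
$$Z_fg\sinh2x=(z_fg)'+fg-z_fg',\qquad 2yz_f=z_f'+f,$$
$$2Fz_f=(yFz_f)'-yF'z_f+yFf+FZ_f .$$
This reduces every term to the integrals
$$\int x^nL_2=\frac{n!\,(1-2^{-n-1})}{2^{n+1}}\zeta_{n+2},\qquad \int L_2^2=\frac{\zeta_3}2,\qquad\int L_2^3=\frac{27\zeta_4}{32},$$
$$\int\psi L_2^2=2-\nu,\qquad\int(xL_2-L_3)^2=\frac{\nu\zeta_3}2-\frac{\zeta_5}4 .$$

The first follows from the series for $\ln(1+e^{-2x})$. The next three are Euler's logarithmic integrals in the variable $p=(1+y)/2$, for which $L_2=-\frac12\ln(p(1-p))$.

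For the last, note that $(xL_2-L_3)'''=2\psi+x\psi'$. Plancherel's theorem gives the finite part of $\frac{\pi^4}{16}\int_0^\infty(\operatorname{csch}^2u+\operatorname{csch}^4u)\,u^{-2}du$. This is evaluated from
$$6\operatorname{csch}^4u=(\operatorname{csch}^2u)''-4\operatorname{csch}^2u,\qquad \int_0^\infty u^{a-1}\operatorname{csch}^2u\,du=2^{2-a}\Gamma(a)\zeta(a-1),$$
continued to $a=-1$ and $a=-3$.

Using $\nu^2=5\zeta_4/8$, we obtain $\int w_yx=\nu/8$ and the following contributions of the three terms of (B.2).

| $f,\ g$ | $\int(yZ_f+\psi a_f)g$ | $\int Z_fg\sinh2x$ | $\int c_fg$ |
|---|---|---|---|
| $x,\ x$ | $\frac{\zeta_3}2+\nu$ | $-\frac\nu4-\frac18$ | $-\frac\nu{32}$ |
| $x,\ L_3$ | $\frac{11\zeta_4}{16}+\frac{3\zeta_3}4$ | $-\frac{7\zeta_4}{64}-\frac{\zeta_3}4-\frac\nu4+\frac1{16}$ | $-\frac{7\zeta_4}{512}-\frac{\zeta_3}{64}$ |
| $X,\ X$ | $\nu-\frac{\zeta_3}2$ | $\frac{\zeta_3}2-\frac{5\nu}4+\frac38$ | $\frac{\zeta_3}{16}-\frac{5\nu}{32}$ |
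| $Y,\ X$ | $\frac{3\zeta_4}8$ | $-\frac{3\zeta_4}{64}+\frac{3\nu}8-\frac3{16}$ | $-\frac{3\zeta_4}{512}-\frac\nu{64}$ |
| $Y,\ Y$ | $\frac{\nu\zeta_3}2-\frac{\zeta_5}4+\frac{\zeta_4}2$ | $-\frac{11\zeta_4}{128}-\frac\nu8+\frac1{32}$ | $-\frac{21\zeta_4}{1024}$ |

Adding the columns with weights $\frac38,\frac18,1$ and inserting the result in (B.1) gives (19).
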